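\documentclass[prl,twocolumn,floatfix,amsmath,amssymb]{revtex4}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Conductance distribution of a doped barrier with coherent
scattering between dopants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conductance per unit area of a randomly doped
metal-semiconductor junction becomes Gaussian at large area $A$, with
standard deviation $C/\sqrt{A}$, even when the dopant wells overlap and
electrons scatter coherently among all of them. The proof is for a
three-dimensional tight-binding junction at any nonzero temperature,
with arbitrary barrier thickness, dopant strength and concentration. We
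give an exact expression for $C$ and show that it is positive unless
doping has no effect on the mean conductance per unit area. The known
variance formula for independent channels becomes an upper bound. Its
compound Poisson distribution is derived in the dilute limit, provided
that the undoped barrier guides no waves.
\end{abstract}


\maketitle

\section{Introduction}

A contact of nanometer dimensions holds few dopant atoms, and its
conductance depends on their number and positions. The resulting spread
between devices is usually taken to fall as the inverse square root of
the area $A$ \cite{keyes,pelgrom}. Smit, Rogge, Caro and Klapwijk
observed this behavior in epitaxial CoSi$_2$/Si diodes \cite{smit}. They
assigned an independent conductance $G_1$ to each dopant and added the
contributions. This gives a compound Poisson distribution for the
conductance $G$, and for $\sigma=G/A$ the standard deviation
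\begin{equation}
  \sd(\sigma)=\sqrt{tN_\ud\langle G_1^2\rangle/A},
  \label{eq:smit}
\end{equation}
with $t$ the barrier thickness and $N_\ud$ the dopant concentration.
Independent weak spots also underlie the theory of inhomogeneous
barriers by Raikh and Ruzin \cite{raikh}. The joint action of many
dopants has been studied numerically \cite{asenov,bourdet,sano}. For a
disordered double barrier, random-matrix theory gives the variance if
the junction is narrow enough for complete mode mixing \cite{melsen}.
Gaussian limit laws have been proved for classical resistor networks
\cite{biskup,rossignol}, but we know of no such proof for the Landauer
conductance of a wide barrier. The obstacle is that a coherent conductor
cannot be cut into independent pieces. Waves guided along the barrier
might connect distant dopants, and in a two-dimensional metal moving one
impurity can matter as much as redrawing all of them \cite{feng}.

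In this work, we derive the $1/\sqrt{A}$ law and the limiting
distribution from the Schr\"odinger equation, without assuming
additivity, weak scattering or dephasing. The central step is to show
that the conductance added by one dopant, in the presence of all the
others, has a limit in a wide device and is insensitive to remote
dopants. This quantity takes over the role of $G_1$.

\section{Model}

We use a cubic lattice of unit spacing with sites $x=(\rho,z)$, where
$\rho\in\Lambda\subset\Z^2$ and $z\in\Z$. A \emph{device} has a finite
cross-section $\Lambda$ of $A$ sites. The case $\Lambda=\Z^2$ is called
the \emph{infinite barrier}. The metal occupies $z\le0$, the barrier
$1\le z\le t$, and the semiconductor electrode $z>t$. Writing $\phi_z$
for the wave function in plane $z$, the Hamiltonian is
\begin{align}
  (H\phi)_z={}&-a_z\phi_{z+1}-a_{z-1}\phi_{z-1}\nonumber\\
  &+(b_zh_\Lambda+\varepsilon_z+V)\phi_z .
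  \label{eq:H}
\end{align}
Here $-h_\Lambda$ is the nearest-neighbor adjacency matrix of $\Lambda$.
The hoppings $a_z,b_z>0$ and the band profile $\varepsilon_z$ are
constant inside each electrode and otherwise arbitrary.

Each barrier site $y$ independently holds a dopant ($n_y=1$) with
probability $p$, where $0<p<1$. We put $\bar p=1-p$ and denote the
configuration by $\omega=\{n_y\}$. Thus $N_\ud=p$, and the mean number
of dopants is $\langle N\rangle=ptA$. The potential vanishes in the
electrodes, and in the barrier it is
\begin{equation}
  V(x)=\sum_y n_y\,u(x,y),\qquad \sum_x|u(x,y)|<\infty,
  \label{eq:V}
\end{equation}
with $u$ real and invariant under lateral translations. We assume that a
dopant in the plane $z=1$ is a point scatterer,
$u(x,y)=u_0\delta_{xy}$, with any $u_0\neq0$. Both conditions hold for
Coulomb wells with a finite central-cell value, screened by an image
plane at $z=1$. Their tails decay as $|\rho|^{-3}$ along the barrier and
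cancel for a dopant on the image plane.

In terms of the total transmission $\cT(E)$, the conductance is
\begin{equation}
  G=\int w(E)\,\cT(E)\,\ud E .
  \label{eq:G}
\end{equation}
At temperature $T>0$ the weight $w$ is $2e^2/h$ times minus the
derivative of the Fermi function. We only use that $w$ is real, bounded
and integrable. The current at finite bias through a given potential
profile is therefore covered too.

Let $D_yG$ be the conductance with $n_y=1$ minus that with $n_y=0$. We
will show that, with probability one,
\begin{equation}
  G_1(y;\omega)=\lim_{\Lambda\to\Z^2}D_yG
  \label{eq:G1}
\end{equation}
exists, where $\Lambda\to\Z^2$ means that every site eventually lies in
$\Lambda$. Let $A\to\infty$ through cross-sections of any shape for
which the fraction of boundary sites tends to zero. Our main result is
the following.

\emph{The variable $\sqrt{A}\,(\sigma-\langle\sigma\rangle)$ converges
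in distribution to a centered Gaussian of variance $C^2$, and
$\sqrt{A}\,\sd(\sigma)\to C$, where}
\begin{equation}
  C^2=tp\bar p\int_0^1
  \langle G_1(y;\omega)\,G_1(y;\omega_\theta)\rangle\,\ud\theta .
  \label{eq:main}
\end{equation}
\emph{Moreover, $C>0$ for all $0<p<1$, unless the mean conductance per
unit area of a wide device is the same for all $p$.}

The configuration $\omega_\theta$ is obtained from $\omega$ by
independently keeping each $n_y$ with probability $\theta$ and redrawing
it otherwise. In Eq.~(\ref{eq:main}), and in $\langle G_1\rangle$ and
$\langle G_1^2\rangle$ below, the average includes the depth of $y$,
which is uniform on $1,\dots,t$.

\section{Scattering by dopants}

We prove Eq.~(\ref{eq:G1}) in four steps, labeled (A) to (D). The time
is $\tau$, and $\hbar=1$.

Let $H^0$ be the restriction of $H$ to the two electrodes, acting in the
space $\cH^0$. Number the planes of each electrode $m=1,2,\dots$ away
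from the barrier. Let $P_m$ project on the two planes with index $m$,
and $P_B$ on the barrier. On $\cH^0$ we have $H=H^0+K$, where
$K=P_BHP_1$.

A half-infinite chain with hopping $a$ has the energy-normalized
eigenfunctions
$$
  \varphi_m(E')=\frac{\sin mq}{\sqrt{\pi a\sin q}},\qquad E'=-2a\cos q .
$$
Setting $\varphi_m=0$ for $|E'|\ge2a$ makes them continuous. In an
electrode with parameters $a,b,\varepsilon$, the map
\begin{equation}
  (Ff)(E)=\sum_m\varphi_m(E-\varepsilon-bh_\Lambda)f_m
  \label{eq:F}
\end{equation}
turns $H^0$ into multiplication by $E$. For the two electrodes together,
its values lie in $\cK=\ell^2(\Z^2)\oplus\ell^2(\Z^2)$. It is an isometry
onto the square-integrable functions with values in the open channels.
These are the lateral modes in $\Lambda$ with
$|E-\varepsilon-bh_\Lambda|<2a$, and $\Pi(E)$ denotes the projection on
them.

Lateral and longitudinal motion separate in the electrodes. For a site
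$y$ in plane $m$ and any $f\in\cH^0$, this gives
\begin{gather}
  \|Ke^{-i\tau H^0}\delta_y\|\le c_m(1+|\tau|)^{-3/2},
  \label{eq:cook}\\
  \int\|P_me^{-i\tau H^0}f\|^2\,\ud\tau\le\kappa_m\|f\|^2,
  \label{eq:smooth}
\end{gather}
with constants independent of $\Lambda$. The first bound holds because
the chain propagator from $m$ to $1$ has modulus
$m|J_m(2a\tau)/a\tau|$, with $J_m$ a Bessel function. The second follows
from Plancherel's theorem, with $\kappa_m=2\pi\max\varphi_m^2$. By
Eq.~(\ref{eq:cook}), the isometric wave operators
$\Omega_\pm=\lim_{\tau\to\pm\infty}e^{i\tau H}e^{-i\tau H^0}$ exist for
every $\Lambda$ and every bounded $V$:
\begin{equation}
  \Omega_\pm\delta_y=\delta_y+i\int_0^{\pm\infty}
  e^{i\tau H}Ke^{-i\tau H^0}\delta_y\,\ud\tau .
  \label{eq:Omega}
\end{equation}

Decompose the absolutely continuous subspace of $H$ into energy shells
$\cH(E)$. The operators $\Omega_\pm$ then act as isometries
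$\Omega_\pm(E)$ from the open channels into $\cH(E)$. The scattering
matrix is $S(E)=\Omega_+(E)^\dagger\Omega_-(E)$, extended by the
identity to the rest of $\cK$. For a device,
$\cT=\tr(Q_RSQ_LS^\dagger Q_R)$, where $Q_L$ and $Q_R$ project on the
metal and semiconductor parts of $\cK$.

Let $I$ be the set of energies interior to both bulk bands at which
$w\ne0$. Only $I$ contributes to Eq.~(\ref{eq:G}). We call a structure
\emph{radiating} if both $\Omega_\pm(E)$ map onto $\cH(E)$ for almost
every $E\in I$. Then no waves are guided along the barrier at these
energies, and $S(E)$ is unitary.

We need two standard results \cite{yafaev}. First, if $H'-H$ is of trace
class, the wave operators $W_\pm$ of this pair map the absolutely
continuous subspace of $H$ unitarily onto that of $H'$ and intertwine
the two operators (Kato--Rosenblum theorem). Applied to the finite-rank
operation of detaching the electrodes, this shows that every device
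radiates. By the chain rule $\Omega'_\pm=W_\pm\Omega_\pm$, a radiating
infinite barrier also remains radiating after a summable change of $V$.

Second, let $H'=H+v|x\rangle\langle x|$ with $v\neq0$, and let
$\delta_x(E)$ be the component of $\delta_x$ in $\cH(E)$. Then
$S'=\Omega_+^\dagger s\,\Omega_-$ on the open channels. Here $s(E)$
multiplies $\delta_x(E)$ by $\zeta=e^{-2\pi i\xi(E)}$ and is the
identity on its orthogonal complement. The spectral shift function is
$$
  \xi(E)=\pi^{-1}\arg\big[1+v\langle x|(H-E-i0)^{-1}|x\rangle\big],
$$
and $\int|\xi|\,\ud E=|v|$. The matrix element has imaginary part
$\pi\|\delta_x(E)\|^2$, so $\zeta\ne1$ wherever $\delta_x(E)\neq0$. Put
$\psi_x(E)=\Omega_+(E)^\dagger\delta_x(E)$. For a radiating structure it
follows that
\begin{equation}
  S'=US,\qquad U=1+(\zeta-1)|\hat\psi\rangle\langle\hat\psi|,
  \label{eq:U}
\end{equation}
where $\hat\psi$ is the unit vector along $\psi_x(E)$, and $U=1$ if
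$\psi_x(E)=0$.

\subsection{Finite devices}

\emph{(A) In any device, a change $\delta V$ of the barrier potential
changes the conductance by at most}
\begin{equation}
  \sum_x\min\big(\|w\|_1,\ \pi\|w\|_\infty|\delta V(x)|\big).
  \label{eq:one}
\end{equation}

It suffices to change one site. By Eq.~(\ref{eq:U}),
\begin{equation}
  \cT'-\cT=\tr\big[(U^\dagger Q_RU-Q_R)\,SQ_LS^\dagger\big].
  \label{eq:dT}
\end{equation}
The operator in parentheses acts only in the span of $Q_R\hat\psi$ and
$Q_L\hat\psi$. Unless it vanishes, it is there a difference of two
rank-one projections, with eigenvalues $\pm|\zeta-1|\sqrt{r(1-r)}$,
where $r=\|Q_R\hat\psi\|^2$. Since $SQ_LS^\dagger$ is a projection,
$$
  |\cT'-\cT|\le\tfrac12|\zeta-1|=|\sin\pi\xi|\le\min(1,\pi|\xi|).
$$
Integration against $|w|$ proves (A). In particular $|D_yG|\le B$, with
$B$ independent of $\Lambda$ and $\omega$. For the thermal weight,
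\begin{equation}
  B=\frac{2e^2}{h}\max_y\sum_x
  \min\Big(1,\frac{\pi|u(x,y)|}{4k_BT}\Big).
  \label{eq:B}
\end{equation}

\subsection{The infinite barrier}

We now exclude guided waves for $\Lambda=\Z^2$. Jak\v{s}i\'c and Last
did so for a random boundary of a two-dimensional lattice at large or
small disorder \cite{jaksic}. Their theorem does not cover a doped slab
in three dimensions, so we give a direct argument.

For a state $\phi$, put $\phi(\tau)=e^{-i\tau H}\phi$ and
$X(\tau)=e^{i\tau H^0}(1-P_B)\phi(\tau)$. Then $X(\tau)$ tends weakly to
$\Omega_+^\dagger\phi$ as $\tau\to\infty$, and
\begin{equation}
  \ud X/\ud\tau=-ie^{i\tau H^0}K^\dagger P_B\phi(\tau).
  \label{eq:X}
\end{equation}

\emph{(B) For any bounded $V$ and any barrier site $x=(\rho,z)$, we have
$\psi_x(E)\ne0$ for almost every $E\in I$.}

Take $\phi=\delta_x$, so that $X(0)=0$. Multiply Eq.~(\ref{eq:X}) by
$e^{-\eta\tau}$, integrate over $\tau>0$ and apply $F$. This shows that
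the metal component of $\psi_x(E)$ is the weak $L^2$ limit, as
$\eta\downarrow0$, of
\begin{equation}
  a_0\,\varphi_1(E-\varepsilon-bh)
  \big[(H-E-i\eta)^{-1}\delta_x\big]_{z=1},
  \label{eq:abel}
\end{equation}
where $h=h_{\Z^2}$. Suppose that $\psi_x$ vanishes on a set
$I_0\subset I$ of positive measure. Choose an interval $J$ meeting $I_0$
in positive measure, and a disc $\mathcal{D}$ of lateral wave vectors
$k$, such that $\varphi_1(E-\varepsilon-bh(k))$ is bounded away from
zero on $J\times\mathcal{D}$. This is possible because $I$ is interior
to the metal band.

Let $f$ be a state in the plane $z=1$ with Fourier support in
$\mathcal{D}$. Test Eq.~(\ref{eq:abel}) against $\varphi_1^{-1}f$ times
an arbitrary function in $L^2(J\cap I_0)$. It follows that
$$
  M(E+i\eta)=\langle f|(H-E-i\eta)^{-1}|x\rangle
$$
tends weakly to zero in $L^2(J\cap I_0)$. As the Cauchy transform of a
finite measure, $M$ has nontangential boundary values almost everywhere,
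and these must agree with the weak limit. By the Luzin--Privalov theorem
\cite{yafaev}, an analytic function whose nontangential limits vanish on
a set of positive measure is identically zero. Expanding $M$ at infinity
gives $\langle f|H^l|x\rangle=0$ for all $l\ge0$. But the restriction of
$H^{z-1}\delta_x$ to the first plane is a nonzero multiple of
$\delta_{(\rho,1)}$. Hence $f(\rho)=0$ for every $f$ with Fourier
support in $\mathcal{D}$, which is false. This proves (B).

\emph{(C) For every $0<p<1$, the infinite barrier radiates with
probability one.}

We first bound the mean dwell time, in the spirit of its known relation
to the density of states \cite{iannaccone,schulz}. Insert
$f=\Omega_-^\dagger\delta_x$ in Eq.~(\ref{eq:smooth}), with $x$ in the
barrier:
$$
  \sum_{y\in\,\mathrm{plane}\ m}\int
  |\langle x|e^{-i\tau H}\Omega_-|y\rangle|^2\,\ud\tau\le\kappa_m .
$$
After averaging over $\omega$, each term depends on the lateral
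coordinates only through their difference. We may therefore fix $y$ and
sum over $x$ in one plane instead. Adding the $t$ barrier planes gives,
for $\phi=\Omega_-\delta_y$,
\begin{equation}
  \Big\langle\int\|P_B\phi(\tau)\|^2\,\ud\tau\Big\rangle\le t\kappa_m .
  \label{eq:dwell}
\end{equation}
With probability one the integral is finite for all $y$. From
Eqs.~(\ref{eq:X}) and (\ref{eq:smooth}) and the Schwarz inequality,
$$
  \|X(\tau_2)-X(\tau_1)\|^2\le\kappa_1\|K\|^2
  \int_{\tau_1}^{\tau_2}\|P_B\phi(\tau)\|^2\,\ud\tau .
$$
Thus $X(\tau)$ converges in norm. Since $P_B\phi(\tau)\to0$ along a
sequence of times, $\|\Omega_+^\dagger\phi\|=\|\phi\|$, so $\phi$ lies
in the range of $\Omega_+$. The same argument applies with the signs
exchanged. Hence $\Omega_+(E)$ and $\Omega_-(E)$ have a common range
$\mathcal{R}(E)$, and $S(E)$ is unitary, for almost every $E$.

Next, flip the occupation of a site $x$ in the plane $z=1$. This is a
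rank-one change with $v=\pm u_0$. A flip preserves sets of probability
zero, so $S'(E)$ is also unitary with probability one. Therefore $s(E)$
maps $\mathcal{R}(E)$ into itself. By (B), the projection of
$\delta_x(E)$ on $\mathcal{R}(E)$ is nonzero. Applying $s(E)-1$ to this
projection gives a nonzero multiple of $\delta_x(E)$. Consequently
$\delta_x(E)\in\mathcal{R}(E)$ for all $x$ in the first plane and almost
every $E\in I$.

Finally, let $\mathcal{G}$ be the space of absolutely continuous states
with energies in $I$ that are orthogonal to the range of $\Omega_+$. It
is invariant under $H$ and $e^{-i\tau H}$, and we have just shown that
its members vanish at $z=1$. For $\phi\in\mathcal{G}$,
Eq.~(\ref{eq:X}) then makes the metal component of $X(\tau)$ constant.
Its weak limit is zero, so $\phi_z=0$ for all $z\le1$. As
$H\phi\in\mathcal{G}$, Eq.~(\ref{eq:H}) gives
$0=(H\phi)_1=-a_1\phi_2$. Repeating this plane by plane yields
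$\mathcal{G}=\{0\}$, which proves (C).

\subsection{Conductance per dopant}

\emph{(D) Let $\omega$ be any radiating configuration. Then the limit in
Eq.~(\ref{eq:G1}) exists. For each $\epsilon>0$ there is an $R$ such
that $|D_yG-G_1(y;\omega)|<\epsilon$ for every device that contains the
lateral disc of radius $R$ around $y$ and agrees with $\omega$ over that
disc.}

It is enough to treat an arbitrary sequence of devices with
$\Lambda_j\to\Z^2$ and $\omega_j\to\omega$ site by site. By
Eq.~(\ref{eq:V}), their potentials $V_j$ are uniformly bounded and tend
pointwise to $V$. We first show that, for any such potentials with a
radiating limit, there is a subsequence along which
\begin{equation}
  S_j(E)\to S(E),\qquad S_j(E)^\dagger\to S(E)^\dagger
  \label{eq:strong}
\end{equation}
strongly for almost every $E\in I$.

Extend the Hamiltonians, wave operators and maps $F_j$ by zero outside
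$\Lambda_j$. Then $H_j\to H$, $H_j^0\to H^0$ and $h_{\Lambda_j}\to h$
strongly. Dominated convergence in Eqs.~(\ref{eq:Omega}) and
(\ref{eq:F}) gives $\Omega_{\pm,j}\to\Omega_\pm$ and $F_j\to F$
strongly. Since $h$ has no eigenvalues, $\Pi_j(E)\to\Pi(E)$ strongly.
Together with $F_jF_j^\dagger=\Pi_j$, this gives
$F_j^\dagger\to F^\dagger$ strongly. Hence
$$
  S_j=F_j\Omega_{+,j}^\dagger\Omega_{-,j}F_j^\dagger+1-\Pi_j
$$
converges weakly to $S$ on $L^2(I;\cK)$. Both $S_j$ and $S$ are unitary
there, so the convergence is strong, also for the adjoints. Applying
this to a countable dense set of constant functions and passing to a
subsequence gives Eq.~(\ref{eq:strong}).

Now add $v\neq0$ to the potential at one barrier site $x$. The new
limiting potential also radiates. Along a further subsequence,
$U_j=S_j'S_j^\dagger$ therefore tends strongly to $U=S'S^\dagger$ for
almost every $E\in I$. All these operators have the form of
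Eq.~(\ref{eq:U}), and $U\ne1$ by (B). The vector $(U_j-1)\hat\psi$ is
parallel to $\hat\psi_j$ and tends in norm to
$(\zeta-1)\hat\psi\neq0$. This forces
$|\hat\psi_j\rangle\langle\hat\psi_j|\to|\hat\psi\rangle\langle\hat\psi|$
in norm, and then $\zeta_j\to\zeta$. Thus $U_j-U\to0$ in \emph{trace
norm}. Physically, no part of the wave scattered at $x$ is lost to the
receding edge of the device.

In Eq.~(\ref{eq:dT}), the first factor now converges in trace norm and
the second strongly. So $\cT_j'-\cT_j$ converges to the same expression
evaluated for the infinite barrier. It is bounded by one, so its
integral against $w$ converges as well. The limit does not depend on the
subsequence, hence the whole sequence of conductance changes converges.

To add the complete dopant, start from $n_y=0$ and switch on $u(x,y)$
one site $x$ at a time. Every intermediate limiting potential radiates,
so the effect of any finite number of steps converges. By (A), the
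remaining steps contribute at most $\pi\|w\|_\infty\sum_x|u(x,y)|$,
summed over the remaining sites. This tends to zero uniformly in $j$,
which proves (D).

\section{Analysis}

We turn to the statistics. Passing from the convergence of a single-site
increment to a Gaussian law is a known strategy \cite{penrose}. We carry
it out with a Walsh expansion truncated by diameter, as Rossignol did
for resistor networks \cite{rossignol}.

By (A), (C) and (D), the mean square of $D_yG-G_1(y)$ tends to zero with
the distance from $y$ to the edge, uniformly in $\Lambda$. It never
exceeds $4B^2$. Therefore, as $A\to\infty$,
\begin{equation}
  \frac1A\sum_y\big\langle[D_yG-G_1(y)]^2\big\rangle\to0,
  \label{eq:L2}
\end{equation}
where the sum runs over the barrier sites of the device.

For a finite set $Y$ of barrier sites, let
$\chi_Y=\prod_{y\in Y}[(n_y-p)/\sqrt{p\bar p}\,]$. These functions form
an orthonormal basis. Write $G=\sum_Yc_\Lambda(Y)\chi_Y$, with
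$c_\Lambda(Y)=0$ unless $Y$ lies in the device. Then
\begin{equation}
  \sqrt{p\bar p}\;D_yG=\sum_{Y\ni y}c_\Lambda(Y)\chi_{Y\setminus y},
  \label{eq:walsh}
\end{equation}
and $\var(G)=\sum_{Y\ne\emptyset}c_\Lambda(Y)^2$. Keeping only the
one-site sets, or counting each set $|Y|$ times, gives the standard
inequalities \cite{odonnell}
\begin{equation}
  p\bar p\sum_y\langle D_yG\rangle^2\le\var(G)
  \le p\bar p\sum_y\langle(D_yG)^2\rangle .
  \label{eq:ES}
\end{equation}
With (A), we get $\sd(G)\le B\sqrt{\langle N\rangle}$ at every device
size. For point dopants, Eq.~(\ref{eq:B}) gives $B\le2e^2/h$ at all
temperatures.

Since $D_yG\to G_1(y)$ in mean square, $c_\Lambda(Y)$ has a limit $c(Y)$
for each nonempty $Y$ as $\Lambda\to\Z^2$. This limit is invariant under
lateral translations, and
\begin{equation}
  \sqrt{p\bar p}\;G_1(y)=\sum_{Y\ni y}c(Y)\chi_{Y\setminus y}.
  \label{eq:G1walsh}
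\end{equation}
In particular $\sum_{Y\ni y}c(Y)^2\le p\bar pB^2$.

Let $G^{(R)}$ be the sum of $c(Y)\chi_Y$ over the nonempty sets in the
device with $\diam Y\le R$. Counting each set once for each of its
sites, we find
\begin{align*}
  &\big\langle[G-\langle G\rangle-G^{(R)}]^2\big\rangle\\
  &\qquad\le2p\bar p\sum_y\big\langle[D_yG-G_1(y)]^2\big\rangle\\
  &\qquad\quad+2\sum_y\ \sum_{Y\ni y,\ \diam Y>R}c(Y)^2 .
\end{align*}
After division by $A$, the first term vanishes as $A\to\infty$, by
Eq.~(\ref{eq:L2}). The second vanishes as $R\to\infty$, uniformly in
$A$.

At fixed $R$, $G^{(R)}$ is a sum of $O(A)$ uniformly bounded terms, each
depending on sites within a distance $R$ of one another. A joint
cumulant of such terms vanishes unless their supports form a connected
cluster. Every cumulant of $G^{(R)}$ is thus $O(A)$, and those of
$G^{(R)}/\sqrt A$ beyond the second tend to zero. Sharing each set
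equally among its sites shows that
$$
  \frac{\var(G^{(R)})}{A}\to\sum_{z=1}^t\
  \sum_{Y\ni(0,z),\ \diam Y\le R}\frac{c(Y)^2}{|Y|}.
$$
Letting first $A\to\infty$ and then $R\to\infty$ proves the Gaussian
limit and the convergence of the variance, with
\begin{equation}
  C^2=\sum_{z=1}^t\ \sum_{Y\ni(0,z)}\frac{c(Y)^2}{|Y|}.
  \label{eq:Csum}
\end{equation}
The average of $\chi_Y(\omega)\chi_{Y'}(\omega_\theta)$ is
$\theta^{|Y|}\delta_{YY'}$, and
$\int_0^1\theta^{|Y|-1}\ud\theta=1/|Y|$. Inserting
Eq.~(\ref{eq:G1walsh}) in Eq.~(\ref{eq:main}) therefore reproduces
Eq.~(\ref{eq:Csum}).

The same two equations give
\begin{equation}
  tp\bar p\,\langle G_1\rangle^2\le C^2\le
  tp\bar p\,\langle G_1^2\rangle .
  \label{eq:sandwich}
\end{equation}
Apart from the lattice factor $\bar p$, the right-hand side is the
coefficient in Eq.~(\ref{eq:smit}). It is attained exactly when
$c(Y)=0$ for $|Y|\ge2$, that is, when $G_1$ does not depend on the other
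dopants. Otherwise it overestimates the variance, because it counts a
fluctuation shared by $l$ sites $l$ times.

It remains to decide when $C>0$. Let $G_{\mathrm{cl}}$ be the
conductance of the undoped device. Differentiating the product
distribution gives
\begin{equation}
  \ud\langle G\rangle/\ud p=\sum_y\langle D_yG\rangle .
  \label{eq:russo}
\end{equation}
By Eq.~(\ref{eq:L2}) and bounded convergence,
\begin{equation}
  \lim_{A\to\infty}\frac{\langle G\rangle-G_{\mathrm{cl}}}{A}
  =t\int_0^p\langle G_1\rangle_{p'}\,\ud p' .
  \label{eq:mean}
\end{equation}
Suppose that $C=0$ at one value of $p$. Then all $c(Y)$ vanish, so
$G_1=0$ with probability one. Any finite pattern of occupations has
positive probability. Every radiating configuration thus agrees, over an
arbitrarily large disc, with a radiating one for which $G_1=0$. By (D),
$G_1$ vanishes on \emph{all} radiating configurations. By (C), these
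have probability one at every $p'\in(0,1)$, so Eq.~(\ref{eq:mean})
vanishes for all $p$. This completes the proof of the main result.

We can also derive the distribution of Ref.~\cite{smit}. Suppose that
the undoped barrier radiates, and let $g(y)$ be $G_1(y)$ for the empty
configuration. It depends only on the depth of $y$. Let $p\to0$ and
$A\to\infty$ at any relative rate. A disc of fixed radius is then empty
with probability tending to one, so (A) and (D) give
$$
  \Delta=\max_{p'\le p}\frac1{tA}\sum_y
  \big\langle[D_yG-g(y)]^2\big\rangle_{p'}\to0 .
$$
Equations (\ref{eq:ES}) and (\ref{eq:russo}) hold for any function of
the occupations. For the nonadditive part
$Z=G-G_{\mathrm{cl}}-\sum_yn_yg(y)$ they yield
\begin{equation}
  \var(Z)\le\Delta\langle N\rangle,\qquad
  |\langle Z\rangle|\le\sqrt{\Delta}\,\langle N\rangle .
  \label{eq:dilute}
\end{equation}
If $\langle N\rangle\to\lambda<\infty$, then $Z\to0$ in mean square,
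while the dopant numbers in the $t$ planes become independent Poisson
variables. Hence $G-G_{\mathrm{cl}}$ tends to the compound Poisson law
with parameter $\lambda$, whose jumps are the values of $g$ at a uniformly
chosen depth.

The hypothesis on the undoped barrier is a one-dimensional condition. At
each lateral wave vector $k$, Eq.~(\ref{eq:H}) reduces to a chain, and
it suffices that these chains have no bound states in $I$. For example,
let all hoppings equal $a$, and let $\varepsilon_z$ be nowhere below its
value $\varepsilon$ in the metal. A chain then has no spectrum below its
metal band and no bound state within that band. Bound states thus lie
above $\varepsilon+ah(k)+2a\ge\varepsilon-2a$, and the hypothesis holds
if $w$ vanishes above $\varepsilon-2a$. For a Fermi level well below
this energy, (A) shows that cutting off the thermal weight there has an
exponentially small effect per dopant.

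\section{Application to the data}

The diodes of Ref.~\cite{smit} are islands on a substrate and were
estimated to hold at most a few active dopants. They do not test the
Gaussian limit. However, Eqs.~(\ref{eq:ES}) and (\ref{eq:russo}) require
only independent occupations, so they show what can be inferred from the
data without additivity.

Let $\gamma=\ud\ln\langle G\rangle/\ud\ln p$, where only the doping of
the barrier is varied. The Schwarz inequality turns the lower bound in
Eq.~(\ref{eq:ES}) into the Cram\'er--Rao bound
\begin{equation}
  \langle N\rangle\ge\bar p\,\gamma^2\,
  \frac{\langle G\rangle^2}{\var(G)} .
  \label{eq:CR}
\end{equation}
The reported values are $\sqrt A\,\sd(\sigma)=1.8$~nA\,V$^{-1}$nm$^{-1}$
and, for the larger islands,
$\langle\sigma\rangle\approx0.04$~nA\,V$^{-1}$nm$^{-2}$. With
$\bar p\approx1$, they give at least $\gamma^2$ dopants per
$2\cdot10^3$~nm$^2$. Additive channels without a background have
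$\gamma=1$, which is of the order of the published estimate of one
dopant per 2500~nm$^2$. If the dopants cooperate, so that $\gamma>1$,
the same scatter requires more of them.

For $\gamma>0$, the upper bound in Eq.~(\ref{eq:ES}) gives
$$
  \frac{\sum_y\langle(D_yG)^2\rangle}{\sum_y\langle D_yG\rangle}
  \ge\frac{\var(G)}{\gamma\langle G\rangle}
  \approx\frac{80\ \mathrm{nA/V}}{\gamma}.
$$
If dopants never lower the conductance, a single dopant must therefore
sometimes raise it by at least this amount. The exponent $\gamma$ was
not reported and $\langle\sigma\rangle$ varies with island size, so
these numbers are only indicative.

\section{Conclusions}

We have proved that the $1/\sqrt A$ law and a Gaussian conductance
distribution hold in a wide doped barrier with overlapping dopant
potentials and coherent scattering to all orders. The coefficient is
given by Eq.~(\ref{eq:main}). The independent-channel model bounds it
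from above, and becomes exact at low doping if the undoped barrier
radiates. The proof concerns noninteracting electrons in a pillar
geometry with a given screened dopant potential. It supplies no rate of
convergence in $A$, and it does not cover the case in which temperature
and bias both vanish.

\begin{thebibliography}{99}

\bibitem{keyes} R.~W. Keyes, Appl. Phys. \textbf{8}, 251 (1975).

\bibitem{pelgrom} M.~J.~M. Pelgrom, A.~C.~J. Duinmaijer, and A.~P.~G.
Welbers, IEEE J. Solid-State Circuits \textbf{24}, 1433 (1989).

\bibitem{smit} G.~D.~J. Smit, S.~Rogge, J.~Caro, and T.~M. Klapwijk,
Phys. Rev. B \textbf{69}, 035338 (2004); arXiv:cond-mat/0309137.

\bibitem{raikh} M.~E. Raikh and I.~M. Ruzin, in \emph{Mesoscopic
Phenomena in Solids}, edited by B.~L. Altshuler, P.~A. Lee, and R.~A.
Webb (North-Holland, Amsterdam, 1991).

\bibitem{asenov} A.~Asenov, IEEE Trans. Electron Devices \textbf{45},
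2505 (1998).

\bibitem{bourdet} L.~Bourdet \emph{et al.}, arXiv:1602.07545.

\bibitem{sano} N.~Sano, arXiv:2501.17285.

\bibitem{melsen} J.~A. Melsen and C.~W.~J. Beenakker, Phys. Rev. B
\textbf{51}, 14483 (1995).

\bibitem{biskup} M.~Biskup, M.~Salvi, and T.~Wolff, Commun. Math. Phys.
\textbf{328}, 701 (2014).

\bibitem{rossignol} R.~Rossignol, Ann. Probab. \textbf{44}, 1053 (2016).

\bibitem{feng} S.~Feng, P.~A. Lee, and A.~D. Stone, Phys. Rev. Lett.
\textbf{56}, 1960 (1986).

\bibitem{yafaev} D.~R. Yafaev, \emph{Mathematical Scattering Theory:
General Theory} (American Mathematical Society, Providence, 1992),
Chaps.~1, 2, 6 and 8.

\bibitem{jaksic} V.~Jak\v{s}i\'c and Y.~Last, Commun. Math. Phys.
\textbf{218}, 459 (2001).

\bibitem{iannaccone} G.~Iannaccone, Phys. Rev. B \textbf{51}, 4727
(1995).

\bibitem{schulz} H.~Schulz-Baldes, arXiv:1305.2187.

\bibitem{penrose} M.~D. Penrose, Ann. Probab. \textbf{29}, 1515 (2001).

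\bibitem{odonnell} R.~O'Donnell, \emph{Analysis of Boolean Functions}
(Cambridge University Press, New York, 2014), Chap.~8. The upper bound
in Eq.~(\ref{eq:ES}) is the Efron--Stein inequality, and
Eq.~(\ref{eq:russo}) is the Margulis--Russo formula.

\end{thebibliography}

\end{document}
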